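# Linearization of finite elasticity under rough pressure loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mora and Riva derived linear elasticity by Γ-convergence for a body under a small Lipschitz pressure, and asked how to treat less regular pressures. We prove their theorem for continuous pressures and for pressures in $W^{1,r}$ with $r\ge 2n/(n+2)$ and $r>1$. This Sobolev range is sharp. We then drop continuity altogether. For a class containing every locally bounded nonnegative Borel pressure, we prove compactness and strong convergence of almost minimizers, and we identify the limit energies through boundary-layer profiles of the pressure. For $BV$ pressures that jump across a piecewise analytic boundary, we compute the full Γ-limit, which has a nonlinear boundary term. The stored energy may have linear growth.

## 1. Introduction

### Setting

Let $n\ge2$ and $1\le p\le2$. Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz open set with $\int_\Omega x\,dx=0$, outer normal $\nu$ and surface measure $\sigma$. The spaces $\mathring W^{1,p}$ and $\mathring H^1$ consist of Sobolev maps $\Omega\to\mathbb R^n$ with zero mean. We write $d(F)=\operatorname{dist}(F,SO(n))$, $e(u)=\operatorname{sym}\nabla u$ and $a^\pm=\max(\pm a,0)$. The space of skew-symmetric matrices is denoted by Skew.

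Throughout, $W:\Omega\times\mathbb R^{n\times n}\to[0,\infty]$ is a Carathéodory function such that, for a.e. $x$:

* $W(x,F)=\infty$ if $\det F\le0$;
* $W(x,RF)=W(x,F)$ for $R\in SO(n)$, and $W(x,I)=0$;
* $W(x,\cdot)$ is $C^2$ in a fixed neighbourhood of $SO(n)$, with second derivatives bounded there uniformly in $x$;
* $W(x,F)\ge c\min\{d(F)^2,d(F)^p\}$.

The form $Q(x,G)=D_F^2W(x,I)[G,G]$ depends only on $\operatorname{sym}G$ and is uniformly comparable to $|\operatorname{sym}G|^2$. For a Borel pressure $\pi:\mathbb R^n\to\mathbb R$, put

$$\mathcal W(y)=\int_\Omega W(x,\nabla y),\qquad \mathcal Q(u)=\frac12\int_\Omega Q(x,e(u)),\qquad \Pi(y)=\int_\Omega\pi(y)\det\nabla y .$$

Let $P(R)=\int_{R\Omega}\pi$ and $P_0=\min_{SO(n)}P$. The set of *optimal rotations* is $\mathcal R=\{P=P_0\}$. Set

$$\overline{\mathcal O}=\bigcup_{R\in SO(n)}R\overline\Omega,\qquad \Sigma=\bigcup_{R\in\mathcal R}R\,\partial\Omega .$$

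The energy of $y\in\mathring W^{1,p}$ is

$$\mathcal E_\varepsilon(y)=\mathcal W(y)+\varepsilon\,(\Pi(y)-P_0),$$

with $\mathcal E_\varepsilon(y)=\infty$ if $\mathcal W(y)=\infty$. Given $\varepsilon_j\to0$, we write $y_j\to(u,R)$ if

$$y_j=R_j(\mathrm{id}+\varepsilon_ju_j),\qquad R_j\to R\ \text{ in }SO(n),\qquad u_j\rightharpoonup u\ \text{ in }\mathring W^{1,p}.\tag{1.1}$$

The $y_j$ are *almost minimizers* if $\mathcal E_{\varepsilon_j}(y_j)\le\inf\mathcal E_{\varepsilon_j}+o(\varepsilon_j^2)$. We call $\mathcal E_0:\mathring H^1\times\mathcal R\to\mathbb R$ *the variational limit* if the following hold for every sequence $\varepsilon_j\to0$.

* **(L1)** If $\mathcal E_{\varepsilon_j}(y_j)\le C\varepsilon_j^2$, a subsequence converges to some $(u,R)\in\mathring H^1\times\mathcal R$.
* **(L2)** For every $(u,R)\in\mathring H^1\times\mathcal R$ and every $y_j\to(u,R)$, we have $\liminf\varepsilon_j^{-2}\mathcal E_{\varepsilon_j}(y_j)\ge\mathcal E_0(u,R)$. For some such sequence the rescaled energies converge to $\mathcal E_0(u,R)$.
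* **(L3)** $\varepsilon_j^{-2}\inf\mathcal E_{\varepsilon_j}\to\min\mathcal E_0$. Almost minimizers converge along a subsequence to a minimizer $(u,R)$ of $\mathcal E_0$, with $u_j\to u$ strongly in $W^{1,p}$.

### Previous results

For dead loads, linearization by Γ-convergence is due to Dal Maso, Negri and Percivale [6]. Agostiniani, Dal Maso and DeSimone [1] treated weak coercivity, $1<p\le2$, with strong convergence of minimizers. Maor and Mora [12] treated pure traction problems by means of optimal rotations.

For pressure loads, the best result known to us is the following.

**Theorem (Mora and Riva [13]).** *Let $p>1$ and let $\pi$ be Lipschitz near $\overline{\mathcal O}$. Assume that either $\pi\ge0$ or, for some $q\in[1,2]$,*

$$W(x,F)\ge c\min\{|\det F-1|^2,|\det F-1|^q\},\qquad \pi^-(z)\le C(1+|z|^{p(q-1)/q}).\tag{1.2}$$

*Then the variational limit is*

$$\mathcal E_0(u,R)=\mathcal Q(u)+\int_{\partial\Omega}\pi(Rx)\,u\cdot\nu\,d\sigma .\tag{1.3}$$

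They note that (1.3) makes sense for continuous $\pi$, and leave the extension to less regular pressures open. Later work treats constant pressure on plates [11] and shells [8], and surface tension for second-gradient materials [10].

### What is new

1. The theorem above holds with "Lipschitz" replaced by "continuous", or by "$W^{1,r}$ with $r\ge\frac{2n}{n+2}$ and $r>1$". This regularity is needed only near $\Sigma$; near the rest of $\overline{\mathcal O}$, $L^2$ suffices (Corollary 3).
2. Compactness, strong convergence of almost minimizers and a description of the limit energies require no continuity (Theorem 1).
3. For pressures that jump across the boundary, we find an explicit variational limit with a nonlinear boundary term (Theorem 2).
4. The integrability exponents are sharp, and for bounded measurable pressures passing to subsequences is unavoidable (Proposition 4).

All results include $p=1$.

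Mora and Riva explain (1.3) heuristically as a shape derivative, and point out that their deformations are too irregular for shape calculus. We remove this obstacle by applying Lipschitz truncation twice, the second time at a small level. A deformation then agrees with a bi-Lipschitz homeomorphism of $\mathbb R^n$ outside a set of measure $O(\mathcal W(y))$. Up to a negligible error, the pressure term is bounded below by the integral of $\pi$ over a moving set. We differentiate this set instead of $\pi$.

## 2. Results

### Hypotheses

Let $\mathcal B$ be the class of maps $\Psi=R(\mathrm{id}+w)$ with $R\in SO(n)$, $w:\mathbb R^n\to\mathbb R^n$ and $\operatorname{Lip}w\le\frac12$. These are orientation-preserving, uniformly bi-Lipschitz homeomorphisms of $\mathbb R^n$.

Let $m=2-2/n$ if $n\ge3$, and fix any $m\in(1,2]$ if $n=2$. Then the trace map $H^1(\Omega)\to L^{m'}(\partial\Omega)$ is bounded. For Borel $f:\mathbb R^n\to[0,\infty]$, set

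$$[f]_m=\sup_{\Psi\in\mathcal B}\|f\circ\Psi\|_{L^m(\partial\Omega)} .$$

We assume:

* **(H1)** $\pi^-(z)\det F\le C(1+|z|^p+W(x,F))$ for a.e. $x$ and all $z,F$.
* **(H2)** $\pi\in L^2(V)$ for some bounded open set $V\supset\overline{\mathcal O}$.
* **(H3)** There is an open set $U\supset\Sigma$ such that, for every $\tau>0$, we have $|\pi|\le K_\tau+f_\tau$ a.e. in $U$, where $K_\tau$ is a constant and $[f_\tau]_m\le\tau$.

Condition (H1) is trivial if $\pi\ge0$, and follows from (1.2) by Young's inequality. It ensures that $\Pi(y)\in(-\infty,\infty]$ whenever $\mathcal W(y)<\infty$. By (H2), $P$ is continuous, so $\mathcal R$ and $\Sigma$ are compact.

Condition (H3) holds if $\pi$ is bounded near $\Sigma$. More generally, it holds if

$$\pi\in L^\infty+W^{1,r}\ \text{ near }\Sigma,\qquad r\ge\tfrac{2n}{n+2},\quad r>1.\tag{2.1}$$

To see this, we may take $r=2n/(n+2)$ if $n\ge3$, and $r=m\le 2$ if $n=2$. Then the trace map $W^{1,r}(\Omega)\to L^m(\partial\Omega)$ is bounded. By a cutoff and density of smooth functions, near $\Sigma$ the pressure is a bounded function plus an arbitrarily small $g\in W^{1,r}(\mathbb R^n)$. Let $f=\liminf_i|g_i|$, where the $g_i$ are mollifications of $g$. Then $f=|g|$ a.e. The trace inequality for $g_i\circ\Psi$ and Fatou's lemma give $[f]_m\le C\|g\|_{W^{1,r}}$.

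### Measurable pressures

Fix $\xi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ with $\xi\cdot\nu\ge c>0$ a.e. on $\partial\Omega$. Such a field is obtained by patching the vertical directions of the boundary charts. Put $N=\xi/(\xi\cdot\nu)$, so that $N\cdot\nu=1$. For smooth $\Omega$ one may take $N=\nu$.

Let $\varepsilon_j\to0$ and $R_j\to R\in\mathcal R$. We say that $(\varepsilon_j,R_j)$ has **profile** $\theta:\partial\Omega\times\mathbb R\to\mathbb R$ if

$$\theta_j(x,t):=\pi\big(R_j(x+\varepsilon_jtN(x))\big)\rightharpoonup\theta\quad\text{in }L^m(\partial\Omega\times(-T,T))\ \text{ for every }T .$$

We shall see that profiles always exist along subsequences, and that

$$L_\theta(u)=\int_{\partial\Omega}\int_0^{u(x)\cdot\nu(x)}\theta(x,t)\,dt\,d\sigma(x)$$

is a well-defined Lipschitz functional on $H^1(\Omega;\mathbb R^n)$.

**Theorem 1.** *Assume (H1)–(H3), and let $\varepsilon_j\to0$.*

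**(a)** *If $\mathcal E_{\varepsilon_j}(y_j)\le C\varepsilon_j^2$, then along a subsequence (1.1) holds with $(u,R)\in\mathring H^1\times\mathcal R$, the sequence $(\varepsilon_j,R_j)$ has a profile $\theta$, and*

$$(P(R_j)-P_0)/\varepsilon_j\to\kappa\in[0,\infty).\tag{2.2}$$

**(b)** *Let $(\varepsilon_j,R_j)$ be any sequence with profile $\theta$ that satisfies (2.2). Then the functionals $u\mapsto\varepsilon_j^{-2}\mathcal E_{\varepsilon_j}(R_j(\mathrm{id}+\varepsilon_ju))$ Γ-converge, with respect to weak sequential convergence in $\mathring W^{1,p}$, to*

$$\mathcal Q(u)+L_\theta(u)+\kappa,$$

*extended by $+\infty$ outside $\mathring H^1$. For $u\in\mathring H^1$, recovery sequences can be chosen to converge strongly in $H^1$.*

**(c)** *Part (a) applies to almost minimizers. Along any subsequence as in (a), they satisfy $u_j\to u$ strongly in $W^{1,p}$. Moreover, $u$ minimizes $\mathcal Q+L_\theta$ on $\mathring H^1$, and $\varepsilon_j^{-2}\inf\mathcal E_{\varepsilon_j}\to\mathcal Q(u)+L_\theta(u)+\kappa$.*

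### Pressures with one-sided traces

* **(H4)** Near $\Sigma$, $\pi=\pi_1+\pi_2$ a.e., where $\pi_2\in BV$ and $\pi_1$ is Borel. For each $R\in\mathcal R$, the function $\pi_1$ has finite limits from $R\Omega$ and from $\mathbb R^n\setminus R\overline\Omega$ at $\mathcal H^{n-1}$-a.e. point of $R\,\partial\Omega$.

Let $\pi_R^{\rm in}$ and $\pi_R^{\rm out}$ be the resulting inner and outer traces of $\pi(R\,\cdot)$ on $\partial\Omega$. Set

$$\Lambda_R(u)=\int_{\partial\Omega}\Big(\pi_R^{\rm out}\,(u\cdot\nu)^+-\pi_R^{\rm in}\,(u\cdot\nu)^-\Big)\,d\sigma .$$

* **(H5)** For each $R\in\mathcal R$, the boundary $\partial\Omega$ is a real-analytic hypersurface near $\sigma$-a.e. point of $\{\pi_R^{\rm in}\ne\pi_R^{\rm out}\}$.

Condition (H5) is vacuous when the traces agree. It holds for all pressures if $\partial\Omega$ is piecewise analytic, for example for polyhedra, cylinders and balls.

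**Theorem 2.** *Under (H1)–(H5), the variational limit exists and equals*

$$\mathcal E_0(u,R)=\mathcal Q(u)+\inf_{A\in\mathrm{Skew}}\Lambda_R(u+Ax).\tag{2.3}$$

*If $\pi_R^{\rm in}=\pi_R^{\rm out}$ a.e., then (2.3) reduces to (1.3), with $\pi(Rx)$ understood as the common trace.*

Together with (2.1), this answers the question of [13].

**Corollary 3.** *Assume (H1) and (H2). Suppose that, near $\Sigma$, $\pi$ is the sum of a continuous function and a $W^{1,r}$ function, with $r\ge 2n/(n+2)$ and $r>1$. Then the variational limit is (1.3). No regularity of $\Omega$ beyond Lipschitz is required.*

If $\pi$ is continuous or $W^{1,r}$ near all of $\overline{\mathcal O}$, then (H2) is automatic.

**Proposition 4 (sharpness).** *Let $\Omega$ be the unit ball.*

**(a)** *There is a pressure with $1\le\pi\le3$ such that, for every $W$, $\varepsilon^{-2}\inf\mathcal E_\varepsilon$ has no limit.*

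**(b)** *If $p<n$, there are $W$ and $\pi\ge0$ with $\varepsilon^{-2}\inf\mathcal E_\varepsilon\to-\infty$. Here $\pi$ is Lipschitz near $\partial\Omega$, belongs to $L^s$ for $1\le s<2$, and belongs to $W^{1,s}$ for $1\le s<2n/(n+2)$.*

**(c)** *For every $W$ there is $\pi\ge0$ with $\liminf_{\varepsilon\to0}\varepsilon^{-2}\inf\mathcal E_\varepsilon=-\infty$. Here $\pi\in W^{1,1}\cap\bigcap_{s<\infty}L^s$, and (H3) holds with $m$ replaced by $1$ or by any exponent in $(1,2-2/n)$.*

Sections 3–6 assume (H1)–(H3). Sobolev norms are taken over $\Omega$.

## 3. Replacement by a homeomorphism

We use three published results on bounded connected Lipschitz domains.

**Truncation** [7, Proposition A.1]. For $1\le s<\infty$, $f\in W^{1,s}(\Omega;\mathbb R^n)$ and $\lambda>0$, there is $f^\lambda$ with

$$\operatorname{Lip}f^\lambda\le C\lambda,\qquad|\{f^\lambda\ne f\}|\le C\lambda^{-s}\int_{\{|\nabla f|>\lambda\}}|\nabla f|^s .$$

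By Kirszbraun's theorem, we may regard $f^\lambda$ as defined on $\mathbb R^n$.

**Rigidity** [7, Theorem 3.1]. For $v\in H^1$ there is $R\in SO(n)$ with $\|\nabla v-R\|_2\le C\|d(\nabla v)\|_2$.

**Mixed rigidity** [5, Theorem 1.1]. If $d(\nabla v)=f_1+f_2$ with $f_1\in L^2$ and $f_2\in L^3$, then $\nabla v=R+F_1+F_2$ with $R\in SO(n)$, $\|F_1\|_2\le C\|f_1\|_2$ and $\|F_2\|_3\le C\|f_2\|_3$.

We also need the elementary bound

$$\operatorname{Lip}w\le\tfrac12\quad\Longrightarrow\quad\sup_{\overline\Omega}|w|\le C\big(\|w\|_2^{2/(n+2)}+\|w\|_2\big).\tag{3.1}$$

Indeed, if $|w(x_0)|=M$, then $|w|\ge M/2$ on $\Omega\cap B_M(x_0)$, a set of measure at least $c\min(M,1)^n$.

**Lemma 5.** *There are $\delta_0,C>0$ and a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, with the following property. If $y\in\mathring W^{1,p}$ and $\delta:=\mathcal W(y)^{1/2}\le\delta_0$, then $y=R(\mathrm{id}+w+h)$, where $R\in SO(n)$, $w$ is defined on $\mathbb R^n$, and*

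$$\operatorname{Lip}w\le\tfrac14,\qquad\|w\|_{H^1}\le C\delta,\qquad\|h\|_{W^{1,p}}^p+|\{h\ne0\}|\le C\delta^2 .\tag{3.2}$$

*Moreover, $\Psi=R(\mathrm{id}+w)$ satisfies $\Psi(\Omega)\subset V$ and*

$$\Pi(y)\ge\int_{\Psi(\Omega)}\pi-\delta\,\omega(\delta).\tag{3.3}$$

*Proof.* Let $\lambda=2\sqrt n+2$. If $|F|>\lambda$, then $d(F)\ge|F|/2>1$. Hence

$$\int_{\{|\nabla y|>\lambda\}}|\nabla y|^p\le C\delta^2.\tag{3.4}$$

Truncation with $s=p$ gives $v$ with $\operatorname{Lip}v\le C$ and $|\{v\ne y\}|\le C\delta^2$. Almost everywhere on $\{v=y\}$, the two gradients agree and are bounded, so $d(\nabla v)^2\le CW(x,\nabla y)$ there. Thus $\|d(\nabla v)\|_2\le C\delta$, and rigidity gives $R$ with $\|\nabla v-R\|_2\le C\delta$.

Now truncate $R^Tv-\mathrm{id}$, with $s=2$, at a fixed level so small that the resulting map $w$ has $\operatorname{Lip}w\le\frac14$. The two maps differ on a set of measure at most $C\delta^2$. In particular, $\|\nabla w\|_2\le C\delta$.

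Put $h=R^Ty-\mathrm{id}-w$ and $E=\{h\ne0\}$. Then $|E|\le C\delta^2$, and (3.4) gives

$$\int_\Omega|\nabla h|^p\le C\int_E(1+|\nabla y|^p)\le C\delta^2.$$

For small $\delta_0$, the map $h$ vanishes on half of $\Omega$, so Poincaré's inequality yields $\|h\|_{W^{1,p}}^p\le C\delta^2$. Since $y$ and $\mathrm{id}$ have zero mean, $|\int_\Omega w|=|\int_\Omega h|\le C\delta^{2/p}\le C\delta$. This proves (3.2). By (3.1), $\Psi(\Omega)\subset V$ if $\delta_0$ is small.

Almost everywhere off $E$ we have $y=\Psi$ and $\nabla y=\nabla\Psi$. A change of variables there, and (H1) on $E$, give

$$\Pi(y)\ge\int_{\Psi(\Omega)}\pi-\int_{\Psi(E)}|\pi|-C\int_E\big(1+|y|^p+W(x,\nabla y)\big).$$

The last integral is at most $C\delta^2$, because $|y|\le C+|h|$. Also $|\Psi(E)|\le C\delta^2$. By Cauchy–Schwarz, (3.3) holds with

$$\omega(\delta)=C\delta+C\sup\{\|\pi\|_{L^2(D)}:D\subset V,\ |D|\le C\delta^2\},$$

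which tends to zero by (H2). ∎

## 4. Shape derivatives of measurable functions

**Lemma 6.** *Let $\Psi_0=R(\mathrm{id}+w_0)$ and $\Psi_1=R(\mathrm{id}+w_1)$, with $R\in SO(n)$ and $\operatorname{Lip}w_i\le\frac12$. Put $\Psi_s=(1-s)\Psi_0+s\Psi_1$. Then*

$$\Psi_0(\Omega)\,\triangle\,\Psi_1(\Omega)\subset\bigcup_{0\le s\le1}\Psi_s(\partial\Omega).\tag{4.1}$$

*There are $\eta,C>0$ such that, if $\operatorname{dist}(R,\mathcal R)\le\eta$ and $\|w_i\|_{H^1}\le\eta$, then for every $\tau>0$*

$$\int_{\Psi_0(\Omega)\triangle\Psi_1(\Omega)}|\pi|\le CK_\tau\|w_1-w_0\|_{L^1(\partial\Omega)}+C\tau\|w_1-w_0\|_{H^1}.\tag{4.2}$$

*In particular, the left side is at most $C'\|w_1-w_0\|_{H^1}$.*

*Proof.* Each $\Psi_s$ belongs to $\mathcal B$, and the path $s\mapsto\Psi_s^{-1}(z)$ is continuous. If $z$ is in the symmetric difference, exactly one endpoint of this path lies in $\Omega$. The path therefore meets $\partial\Omega$, which proves (4.1).

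For small $\eta$, (3.1) shows that the right side of (4.1) lies in $U$. The Lipschitz map $(x,s)\mapsto\Psi_s(x)$ on $\partial\Omega\times[0,1]$ has Jacobian at most $(3/2)^{n-1}|w_1-w_0|(x)$. By (H3) and the area formula, the left side of (4.2) is at most

$$C\int_0^1\!\!\int_{\partial\Omega}\big(K_\tau+f_\tau\circ\Psi_s\big)\,|w_1-w_0|\,d\sigma\,ds .$$

Hölder's inequality and the trace inequality finish the proof. ∎

### Coordinates near the boundary

For small $s_0$, the map $(x,s)\mapsto x+s\xi(x)$ is bi-Lipschitz from $\partial\Omega\times(-s_0,s_0)$ onto an open neighbourhood of $\partial\Omega$. This is the standard collar of a Lipschitz domain; see [9].

We recall the reason. For vectors $e$ close to $\xi(x)$, we have $e\cdot\nu>0$ near $x$, so $1_\Omega$ is locally nonincreasing in the direction $e$. Short chords of $\partial\Omega$ therefore make an angle bounded below with $\pm\xi$. This gives the bi-Lipschitz bound, and invariance of domain gives openness.

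The Jacobian of the collar map is $\xi\cdot\nu+O(|s|)$. Substitute $s=\varepsilon t/(\xi\cdot\nu)$. If $F$ is integrable and supported within distance $a\varepsilon$ of $\partial\Omega$, then for some $T=T(a)$ and all small $\varepsilon$,

$$\frac1\varepsilon\int F\,dz=\int_{\partial\Omega}\int_{-T}^TF(x+\varepsilon tN(x))\,J_\varepsilon(x,t)\,dt\,d\sigma,\qquad\|J_\varepsilon-1\|_\infty\to0.\tag{4.3}$$

These coordinates pull back Lebesgue null sets to null sets.

Let $\varepsilon_j\to0$ and $R_j\to R\in\mathcal R$, and use (H3) with $\tau=1$. Since $R_j(\mathrm{id}+s\xi)\in\mathcal B$ for small $s$, for large $j$ we have

$$\int_{\partial\Omega}\int_{-T}^Tf_1\big(R_j(x+\varepsilon_jtN)\big)^m\,dt\,d\sigma\le\frac C{\varepsilon_j}\int_{|s|\le C\varepsilon_jT}[f_1]_m^m\,ds\le CT.$$

Thus $\theta_j$ is eventually bounded in $L^m(\partial\Omega\times(-T,T))$ for each $T$. Since $m>1$, a diagonal subsequence has a profile.

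Call a sequence of maps $v_j:\mathbb R^n\to\mathbb R^n$ *admissible* if it is bounded in $H^1(\Omega)$ and $\operatorname{Lip}(\varepsilon_jv_j)\le\frac12$ for large $j$. Define

$$B_j(v)=\frac1{\varepsilon_j}\Big(\int_{R_j(\mathrm{id}+\varepsilon_jv)(\Omega)}\pi-P(R_j)\Big).$$

**Proposition 7.** *Let $(\varepsilon_j,R_j)$ have profile $\theta$. Then the integral defining $L_\theta$ converges absolutely, and $L_\theta$ is Lipschitz on $H^1$. If $v_j$ is admissible and $v_j\rightharpoonup u$ in $H^1$, then $B_j(v_j)\to L_\theta(u)$.*

*Proof.* For $u\in H^1$, let $\chi^u(x,t)=1_{\{t<u(x)\cdot\nu(x)\}}$, so that $L_\theta(u)=\iint\theta\,(\chi^u-\chi^0)$.

*Step 1: smooth fields.* For $\phi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, let $\chi_j^\phi(x,t)$ be the indicator of the condition $x+\varepsilon_jtN(x)\in(\mathrm{id}+\varepsilon_j\phi)(\Omega)$. We have

$$(\mathrm{id}+\varepsilon_j\phi)^{-1}(x+\varepsilon_jtN(x))=x+\varepsilon_j\big(tN(x)-\phi(x)\big)+o(\varepsilon_j).$$

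The boundary is differentiable at a.e. $x$, and $N\cdot\nu=1$. Hence $\chi_j^\phi\to\chi^\phi$ a.e. By (4.1), formula (4.3) applies with some $T$ depending on $\phi$, and gives

$$B_j(\phi)=\int_{\partial\Omega}\int_{-T}^T\theta_j\,(\chi_j^\phi-\chi_j^0)\,J_{\varepsilon_j}\,dt\,d\sigma\longrightarrow L_\theta(\phi).$$

Here $\theta_j$ converges weakly in $L^m$, and the remaining factor converges strongly in $L^{m'}$.

*Step 2: the Lipschitz bound.* For two smooth fields $\phi,\psi$, the same argument shows that $\theta_j(\chi_j^\phi-\chi_j^\psi)J_{\varepsilon_j}\rightharpoonup\theta(\chi^\phi-\chi^\psi)$ in $L^1(\partial\Omega\times(-T,T))$. Lower semicontinuity of the norm, (4.3) and Lemma 6 give

$$\iint|\theta|\,|\chi^\phi-\chi^\psi|\le C\|\phi-\psi\|_{H^1},$$

with $C$ independent of $\phi$ and $\psi$. By density and Fatou's lemma, this extends to all $\phi,\psi\in H^1$. The first assertion follows.

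*Step 3: weakly convergent fields.* For smooth $\phi$ and large $j$, (4.2) gives

$$|B_j(v_j)-B_j(\phi)|\le CK_\tau\|v_j-\phi\|_{L^1(\partial\Omega)}+C\tau\|v_j-\phi\|_{H^1}.$$

The trace map into $L^1(\partial\Omega)$ is compact. Therefore

$$\limsup_j|B_j(v_j)-L_\theta(u)|\le C(K_\tau+1)\|u-\phi\|_{H^1}+C\tau\Big(\sup_j\|v_j\|_{H^1}+\|\phi\|_{H^1}\Big).$$

Let $\phi\to u$ in $H^1$, and then let $\tau\to0$. ∎

## 5. Proof of Theorem 1

By (H1), Poincaré's inequality and coercivity, $\Pi(y)\ge-C(1+\mathcal W(y))$. Hence

$$\mathcal E_\varepsilon(y)\ge(1-C\varepsilon)\mathcal W(y)-C\varepsilon.\tag{5.1}$$

Optimal rotations have zero energy, so $-\infty<\inf\mathcal E_\varepsilon\le0$ for small $\varepsilon$.

We record how displacements change with the rotation:

$$R'(\mathrm{id}+\varepsilon u')=R(\mathrm{id}+\varepsilon u)\iff u=\frac{M-I}{\varepsilon}\,x+Mu',\qquad M=R^TR'.\tag{5.2}$$

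**Lemma 8.** *Let $\mathcal E_{\varepsilon_j}(y_j)\le C\varepsilon_j^2$. There are rotations $R_j$ such that $u_j=(R_j^Ty_j-\mathrm{id})/\varepsilon_j$ is bounded in $W^{1,p}$. For every such choice and all large $j$, we have $P(R_j)-P_0\le C\varepsilon_j$ and $u_j=v_j+g_j$, where $v_j$ is admissible and*

$$\|g_j\|_{W^{1,p}}^p\le C\varepsilon_j^{2-p},\qquad|\{g_j\ne0\}|\le C\varepsilon_j^2,\tag{5.3}$$

$$\frac{\Pi(y_j)-P(R_j)}{\varepsilon_j}\ge B_j(v_j)-o(1).\tag{5.4}$$

*Proof.* By (5.1), $\delta_j=\mathcal W(y_j)^{1/2}\to0$. Let $\hat R_j,w_j,h_j,\Psi_j$ be given by Lemma 5.

By (3.1) and (4.1), the measure of $\Psi_j(\Omega)\triangle\hat R_j\Omega$ tends to zero. The energy bound, (3.3) and (H2) give

$$P_0+C\varepsilon_j\ge\Pi(y_j)\ge P(\hat R_j)-o(1).$$

Thus $\operatorname{dist}(\hat R_j,\mathcal R)\to0$. Estimate (4.2) now applies, and together with (3.3) it yields $\Pi(y_j)\ge P(\hat R_j)-C\delta_j\ge P_0-C\delta_j$. Consequently

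$$\delta_j^2\le C\varepsilon_j^2+C\varepsilon_j\delta_j,$$

so $\delta_j\le C\varepsilon_j$. By (3.2), the choice $R_j=\hat R_j$ makes $u_j$ bounded in $W^{1,p}$.

For any choice with $u_j$ bounded, comparing gradients gives $|R_j-\hat R_j|\le C\varepsilon_j$. Set $M_j=R_j^T\hat R_j$ and

$$v_j=\frac{(M_j-I)x+M_jw_j}{\varepsilon_j},\qquad g_j=\frac{M_jh_j}{\varepsilon_j}.$$

Then $u_j=v_j+g_j$, the sequence $v_j$ is admissible, and $R_j(\mathrm{id}+\varepsilon_jv_j)=\Psi_j$. So (5.3) and (5.4) follow from (3.2) and (3.3). Finally, $B_j(v_j)$ is bounded by Lemma 6. Hence (5.4) gives $P(R_j)\le\Pi(y_j)+C\varepsilon_j\le P_0+C\varepsilon_j$. ∎

By (5.3), $g_j\to0$ strongly in $W^{1,p}$ if $p<2$, and weakly in $H^1$ if $p=2$. Therefore $u_j\rightharpoonup u$ in $W^{1,p}$ if and only if $v_j\rightharpoonup u$ in $H^1$.

**Proof of (a).** Apply Lemma 8. Extract a subsequence along which $v_j$ converges weakly in $H^1$, and $R_j$ and $(P(R_j)-P_0)/\varepsilon_j$ converge. The limit of $R_j$ is optimal because $P$ is continuous. A further subsequence has a profile.

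**Proof of (b): lower bound.** Let $u_j\rightharpoonup u$ and $y_j=R_j(\mathrm{id}+\varepsilon_ju_j)$. Passing to a subsequence that realizes the lower limit, we may assume that the rescaled energies are bounded above. Lemma 8 then applies, and $u\in\mathring H^1$. By (5.4) and Proposition 7,

$$\liminf_j\frac{\Pi(y_j)-P_0}{\varepsilon_j}\ge L_\theta(u)+\kappa.\tag{5.5}$$

For the elastic term we follow [6, 1]. Put

$$\beta(x,s)=\sup_{0<|G|\le s}\frac{|W(x,I+G)-\frac12Q(x,G)|}{|G|^2}.$$

This is uniformly bounded for small $s$, and tends to zero a.e. as $s\to0$. We can therefore choose $\eta_j\to0$ so slowly that the sets

$$G_j=\{g_j=0,\ |\nabla v_j|\le\varepsilon_j^{-1/2},\ \beta(\cdot,\varepsilon_j^{1/2})\le\eta_j\}$$

satisfy $|\Omega\setminus G_j|\to0$. By frame indifference,

$$\frac{\mathcal W(y_j)}{\varepsilon_j^2}\ge\frac12\int_\Omega Q(x,1_{G_j}e(v_j))+\frac1{\varepsilon_j^2}\int_{\Omega\setminus G_j}W(x,\nabla y_j)-C\eta_j.\tag{5.6}$$

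Since $1_{G_j}e(v_j)\rightharpoonup e(u)$ in $L^2$, we obtain $\liminf\varepsilon_j^{-2}\mathcal W(y_j)\ge\mathcal Q(u)$. Adding (5.5) proves the lower bound.

**Proof of (b): recovery sequences.** Let $\phi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ have zero mean on $\Omega$, and put $y_j=R_j(\mathrm{id}+\varepsilon_j\phi)$. Dominated convergence gives $\varepsilon_j^{-2}\mathcal W(y_j)\to\mathcal Q(\phi)$. For large $j$ the map $y_j$ is a diffeomorphism, so

$$\frac{\Pi(y_j)-P_0}{\varepsilon_j}=B_j(\phi)+\frac{P(R_j)-P_0}{\varepsilon_j}\to L_\theta(\phi)+\kappa.$$

Such fields are dense in $\mathring H^1$, and $\mathcal Q+L_\theta$ is continuous there. A diagonal argument finishes the proof.

**Proof of (c).** Since $\inf\mathcal E_\varepsilon\le0$, part (a) applies. Comparison with the recovery sequences of (b) shows that $u$ is a minimizer, and that the rescaled energies and infima converge to $\mathcal Q(u)+L_\theta(u)+\kappa$.

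By (5.5), it follows that $\limsup\varepsilon_j^{-2}\mathcal W(y_j)\le\mathcal Q(u)$. Now (5.6) and the coercivity of $Q$ imply

$$1_{G_j}e(v_j)\to e(u)\ \text{ in }L^2,\qquad\varepsilon_j^{-2}\int_{\Omega\setminus G_j}W(x,\nabla y_j)\to0.\tag{5.7}$$

Suppose that $p<2$, and choose $s\in(p,2)$. Since $v_j$ is bounded in $H^1$, we have $1_{\Omega\setminus G_j}e(v_j)\to0$ in $L^s$. Thus $e(v_j)\to e(u)$ in $L^s$, and Korn's inequality gives $v_j\to u$ in $W^{1,s}$. By (5.3), $u_j\to u$ in $W^{1,p}$.

For $p=2$ we use mixed rigidity, as in [13]. Let $d_j=d(\nabla y_j)/\varepsilon_j$. On $G_j$ we have $d_j\le|e(v_j)|+C\varepsilon_j^{1/2}|\nabla v_j|$. Together with (5.7), this shows that $(d_j^2)$ is equi-integrable. Split $d_j$ at a level $M$. Mixed rigidity gives

$$R_j\nabla u_j=c_j+a_j+b_j,\qquad\|a_j\|_2\le C\|d_j1_{\{d_j>M\}}\|_2,\qquad\|b_j\|_3\le CM,$$

where $c_j$ is a constant matrix. Since $\nabla u_j$ and $d_j$ are bounded in $L^2$, we have $|c_j|\le C(1+M)$. Hence

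$$\|\nabla u_j\|_{L^2(\Omega\setminus G_j)}\le C\|d_j1_{\{d_j>M\}}\|_2+C(1+M)|\Omega\setminus G_j|^{1/6}.$$

Letting $j\to\infty$ and then $M\to\infty$, we see that the left side tends to zero. By (5.7), $e(u_j)\to e(u)$ in $L^2$. Korn's inequality gives $u_j\to u$ in $H^1$. ∎

## 6. Proof of Theorem 2

Property (L1) is contained in Theorem 1. To prove (L2), fix $R\in\mathcal R$. Replacing $\pi$ by $\pi(R\,\cdot)$ and $y$ by $R^Ty$, we may assume that $R=I$. We drop the subscript $R$.

### Step 1: profiles are determined by the side of the boundary

**Lemma 9.** *Assume (H4). Let $\varepsilon_j\to0$, $R_j\to I$ and $z_j(x,t)=R_j(x+\varepsilon_jtN(x))$. Then, for every $T$,*

$$\pi(z_j)-\pi^{\rm in}(x)1_\Omega(z_j)-\pi^{\rm out}(x)1_{\mathbb R^n\setminus\Omega}(z_j)\to0\quad\text{in measure on }\partial\Omega\times(-T,T).$$

*Proof.* We treat $\pi_1$ and $\pi_2$ separately. For $\pi_1$ the convergence holds a.e., because $z_j\to x$ and $z_j\notin\partial\Omega$ for a.e. $(x,t)$.

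After a cutoff, $\pi_2\in BV(\mathbb R^n)$. By the extension theorem [2, Definition 3.20 and Proposition 3.21], its restrictions to $\Omega$ and to $\mathbb R^n\setminus\overline\Omega$ each extend to a function $f\in BV(\mathbb R^n)$ with $|Df|(\partial\Omega)=0$. The inner and outer traces of such an $f$ agree. It suffices to prove that $f(z_j)\to\operatorname{tr}f(x)$ in $L^1(\partial\Omega\times(-T,T))$.

Let $U_\delta$ be the $\delta$-neighbourhood of $\partial\Omega$. For smooth $G$ and $|s|\le\delta<s_0$,

$$|G(x+s\xi(x))|\le\int_{-\delta}^{\delta}\Big(\frac{|G|}{2\delta}+C|\nabla G|\Big)(x+s'\xi(x))\,ds'.$$

Integrating in the collar gives, for $\varepsilon T\le c\delta$,

$$\int_{\partial\Omega}\int_{-T}^T|G(x+\varepsilon tN)|\,dt\,d\sigma\le CT\big(\delta^{-1}\|G\|_{L^1(\mathbb R^n)}+|DG|(U_{C\delta})\big).$$

By mollification this also holds for $G\in BV(\mathbb R^n)$, after enlarging $C$.

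Let $f_\eta$ be a mollification of $f$, with $\eta\le\delta$. Apply the inequality to $G=(f-f_\eta)\circ R_j$. Since $f_\eta(z_j)\to f_\eta(x)$ uniformly,

$$\limsup_j\iint|f(z_j)-\operatorname{tr}f|\le CT\big(\delta^{-1}\|f-f_\eta\|_{L^1(\mathbb R^n)}+|Df|(U_{C'\delta})+\|f_\eta-\operatorname{tr}f\|_{L^1(\partial\Omega)}\big).$$

Because $|Df|(\partial\Omega)=0$, we have $f_\eta\to f$ strictly in $BV(\Omega)$. The traces therefore converge in $L^1$ [2, Theorem 3.88]. Let $\eta\to0$, and then $\delta\to0$. ∎

Convergence in measure and boundedness in $L^m$ imply weak convergence. In particular, $(\varepsilon_j,I)$ has the profile $\theta^0$ equal to $\pi^{\rm out}(x)$ for $t>0$ and to $\pi^{\rm in}(x)$ for $t<0$. Thus both traces belong to $L^m(\partial\Omega)$, and $L_{\theta^0}=\Lambda$.

Proposition 7, applied to $v_j=(e^{\varepsilon_jA}-I)x/\varepsilon_j$, gives

$$\Lambda(Ax)=\lim_j\frac{P(e^{\varepsilon_jA})-P_0}{\varepsilon_j}\ge0\qquad(A\in\mathrm{Skew}).$$

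Since $\Lambda$ is Lipschitz, the infimum in (2.3) is finite. If the traces agree, $\Lambda$ is linear, so $\Lambda(Ax)=0$ for all skew $A$. Then (2.3) reduces to (1.3).

### Step 2: recovery sequences

Fix $u\in\mathring H^1$ and $A\in\mathrm{Skew}$. Theorem 1(b), with $R_j=I$, gives $u_j'\to u+Ax$ in $H^1$ such that the rescaled energies of $y_j=\mathrm{id}+\varepsilon_ju_j'$ tend to $\mathcal Q(u)+\Lambda(u+Ax)$. By (5.2), the displacements of $y_j$ relative to $e^{\varepsilon_jA}$ converge strongly in $H^1$ to $u$. A diagonal argument along a minimizing sequence of matrices $A$ gives a sequence $y_j\to(u,I)$ whose rescaled energies tend to (2.3).

### Step 3: separating the scales of the rotations

Let $y_j\to(u,I)$ as in (1.1). For the lower bound, we may assume that the rescaled energies are bounded above and converge to their lower limit. We may then pass freely to subsequences. The difficulty is that $|R_j-I|$ may be much larger than $\varepsilon_j$.

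Write $R_j=e^{A_j}$ with $A_j\in\mathrm{Skew}$ and $A_j\to0$. Along a subsequence,

$$A_j=\sum_{i=1}^k\lambda_j^iE_i+O(\varepsilon_j),\qquad1\gg\lambda_j^1\gg\dots\gg\lambda_j^k\gg\lambda_j^{k+1}:=\varepsilon_j .$$

Here $k\ge0$, the $E_i\in\mathrm{Skew}$ are orthonormal, the $\lambda^i_j$ are positive, and $a_j\gg b_j$ means $b_j/a_j\to0$.

To obtain this decomposition, stop if $A_j/\varepsilon_j$ has a bounded subsequence. Otherwise, take a subsequential limit $E_1$ of $A_j/|A_j|$ and put $\lambda_j^1=A_j:E_1$. The remainder is orthogonal to $E_1$ and is $o(\lambda_j^1)$. Repeat with the remainder. The process ends because Skew is finite-dimensional.

Set $S_j^i=\exp(\sum_{l\le i}\lambda_j^lE_l)$, with $S_j^0=I$. Since $e^X-e^Y=X-Y+o(|X-Y|)$ as $X,Y\to0$,

$$S_j^i-S_j^{l-1}=\lambda_j^l\,(E_l+o(1))\qquad(1\le l\le i\le k).\tag{6.1}$$

Also $|R_j-S_j^k|\le C\varepsilon_j$. By (5.2), replacing $R_j$ by $S_j^k$ changes $u$, along a subsequence, only by a term $Ax$ with $A$ skew. This does not affect (2.3). We may therefore assume that $R_j=S_j^k$. By Lemma 8,

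$$P(S_j^k)-P_0\le C\varepsilon_j.\tag{6.2}$$

### Step 4: the profile at each scale

For $0\le i\le k$ and $t\neq0$, consider the first nonzero entry of

$$\big(E_1x\cdot\nu(x),\ \dots,\ E_ix\cdot\nu(x),\ t\big).\tag{6.3}$$

Let $\theta^i(x,t)=\pi^{\rm out}(x)$ if this entry is positive, and $\theta^i(x,t)=\pi^{\rm in}(x)$ if it is negative. We claim that $(\lambda_j^{i+1},S_j^i)$ has profile $\theta^i$.

By Lemma 9, it suffices to determine on which side of $\partial\Omega$ the point

$$z_j=S_j^i\big(x+\lambda_j^{i+1}tN(x)\big)$$

eventually lies, for a.e. $(x,t)$ with $\pi^{\rm in}(x)\ne\pi^{\rm out}(x)$. By (H5), almost all such $x$ are covered by countably many connected, relatively open, analytic pieces of $\partial\Omega$. Fix one such piece $\Gamma$.

Let $l\le i$ be the first index for which $E_lx\cdot\nu$ does not vanish identically on $\Gamma$. If there is none, put $l=i+1$. Define

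$$\zeta=E_lx\quad\text{if }l\le i,\qquad\zeta=tN(x)\quad\text{if }l=i+1.$$

An analytic function on $\Gamma$ that is not identically zero is nonzero a.e. Thus, for a.e. $(x,t)\in\Gamma\times\mathbb R$, the first nonzero entry of (6.3) is $\zeta\cdot\nu(x)$.

The vector field $x\mapsto\sum_{l'<l}\lambda_j^{l'}E_{l'}x$ is tangent to $\Gamma$ and tends to zero. Its time-one flow is $S_j^{l-1}$. Hence $x_j:=S_j^{l-1}x$ lies in $\Gamma$ for large $j$, and $x_j\to x$. By (6.1), or directly if $l=i+1$,

$$z_j=x_j+\lambda_j^l\,(\zeta+o(1)).$$

Near $x$, write $\Omega=\{\varrho<0\}$, with $\varrho\in C^1$ and $\nabla\varrho(x)=\nu(x)$. Since $\varrho(x_j)=0$,

$$\varrho(z_j)=\lambda_j^l\,(\zeta\cdot\nu(x)+o(1)).$$

So $z_j$ is eventually outside $\Omega$ if $\zeta\cdot\nu>0$, and inside if $\zeta\cdot\nu<0$. This proves the claim.

### Step 5: the lower bound

Write $L^i=L_{\theta^i}$, so that $L^0=\Lambda$. Fix $1\le i\le k$. By (6.1), $S_j^k=S_j^{i-1}(I+\lambda_j^iD_j)$ with $D_j\to E_i$. Apply Proposition 7 to the sequence $(\lambda_j^i,S_j^{i-1})$ and the fields $D_jx$. Using (6.2) and $P(S_j^{i-1})\ge P_0$, we obtain

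$$L^{i-1}(E_ix)=\lim_j\frac{P(S_j^k)-P(S_j^{i-1})}{\lambda_j^i}\le\lim_j\frac{C\varepsilon_j}{\lambda_j^i}=0.\tag{6.4}$$

The functional $L^{i-1}$ is positively one-homogeneous. For $v\in H^1$ and $\lambda>0$, (6.4) therefore gives

$$L^{i-1}(v+\lambda E_ix)\le L^{i-1}(v+\lambda E_ix)-L^{i-1}(\lambda E_ix)=\int_{\partial\Omega}\int_0^{v\cdot\nu}\theta^{i-1}(x,t+\lambda E_ix\cdot\nu)\,dt\,d\sigma .$$

As $\lambda\to\infty$, the integrand tends to $\theta^i(x,t)$. It is dominated by $|\pi^{\rm in}|+|\pi^{\rm out}|\in L^m(\partial\Omega)$, while $v\cdot\nu\in L^{m'}(\partial\Omega)$. Hence

$$\inf_{A\in\mathrm{Skew}}L^{i-1}(v+Ax)\le L^i(v)\qquad\text{for every }v\in H^1.$$

Iterating gives $\inf_A\Lambda(u+Ax)\le L^k(u)$.

By (6.2), we may assume that (2.2) holds with some $\kappa\ge0$. The sequence $(\varepsilon_j,S_j^k)$ has profile $\theta^k$, so Theorem 1(b) yields

$$\liminf_j\varepsilon_j^{-2}\mathcal E_{\varepsilon_j}(y_j)\ge\mathcal Q(u)+L^k(u)+\kappa\ge\mathcal Q(u)+\inf_{A\in\mathrm{Skew}}\Lambda(u+Ax).$$

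This completes the proof of (L2).

### Step 6: minimizers

By Theorem 1, almost minimizers converge along a subsequence to some $(u,R)$, with strong convergence of the displacements. Along this subsequence, (L2) gives

$$\mathcal E_0(u,R)\le\liminf_j\varepsilon_j^{-2}\inf\mathcal E_{\varepsilon_j}\le\limsup_j\varepsilon_j^{-2}\inf\mathcal E_{\varepsilon_j}\le\mathcal E_0(u',R')$$

for every $(u',R')\in\mathring H^1\times\mathcal R$. Every sequence $\varepsilon_j\to0$ has such a subsequence, so (L3) follows. ∎

## 7. Proof of Proposition 4

Here $\Omega=B_1$, so $P$ is constant, $\mathcal R=SO(n)$ and $\Sigma=\partial B_1$. All the pressures below are nonnegative, so (H1) holds.

**(a) Oscillation.** Let

$$\pi(z)=2+\sin\log\log\frac1{||z|-1|}\quad\text{if }0<||z|-1|<\tfrac14,$$

and let $\pi=2$ elsewhere. Take $N=\nu$. For each $a\in[1,3]$, choose $\varepsilon_j\to0$ with $2+\sin\log\log(1/\varepsilon_j)=a$. For $t\ne0$,

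$$\log\log\frac1{\varepsilon_j|t|}-\log\log\frac1{\varepsilon_j}\to0.$$

Thus every profile along $(\varepsilon_j)$ is the constant $a$, and $\kappa=0$. By Theorem 1(c),

$$\varepsilon_j^{-2}\inf\mathcal E_{\varepsilon_j}\to\min_u\Big(\mathcal Q(u)+a\int_{\partial\Omega}u\cdot\nu\,d\sigma\Big)=-\gamma a^2.$$

By scaling, $\gamma$ is independent of $a$. Testing with small negative multiples of $x$ shows that $\gamma>0$. Different values of $a$ therefore give different limits.

**(b) Cavitation.** Take

$$W(F)=(1+d(F)^2)^{p/2}-2+\det F-\log\det F\quad(\det F>0),$$

$$\pi(z)=|z|^{-n/2}\big(\log(1/|z|)\big)^+,\qquad\pi(0)=0.$$

The density satisfies our assumptions, and $\pi$ has the stated regularity. Consider the incompressible cavitation map of Ball [3],

$$y_a(x)=(|x|^n+a^n)^{1/n}\frac x{|x|}.$$

It has zero mean and $\det\nabla y_a=1$. We have $|\nabla y_a-I|\le Ca/|x|$ for $|x|<a$, and $|\nabla y_a-I|\le C(a/|x|)^n$ for $|x|>a$. Since $p<n$, it follows that $y_a\in\mathring W^{1,p}$ and $\mathcal W(y_a)\le Ca^n$. A change of variables gives

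$$\Pi(y_a)-P_0=-\int_{B_a}\pi\le-c\,a^{n/2}\log(1/a).$$

With $a=\varepsilon^{2/n}$, we obtain $\varepsilon^{-2}\mathcal E_\varepsilon(y_a)\le C-c\log(1/a)\to-\infty$.

**(c) Concentration at the boundary.** Let $\rho_i=\exp(-4^i)$. Put $\gamma_i=\rho_i^{(n-2)/2}$ if $n\ge3$, and $\gamma_i=|\log\rho_i|^{-1/2}=2^{-i}$ if $n=2$. The usual capacity cutoffs give even functions $\phi_i\in C_c^\infty(\mathbb R^n;[0,1])$ with $\phi_i=1$ on $B_{2\rho_i}(e_1)$ and $\|\phi_i\|_{H^1}\le C\gamma_i$.

Set $M_i=i\gamma_i\rho_i^{1-n}$. Choose $0<t_i<\rho_i/2$ so small that $t_i\operatorname{Lip}(x\phi_i)\le1/i$ and $t_i\le(2^iM_i)^{-i}$. Define

$$D_i=\{z\in B_{\rho_i}(e_1):1-t_i<|z|<1\},\qquad\psi_i=\Big(1-\frac{\operatorname{dist}(\cdot,D_i)}{t_i}\Big)^+,$$

and let $\pi=\sum_iM_i\psi_i$ away from $e_1$, with $\pi(e_1)=0$.

The support of $\psi_i$ lies in $B_{2\rho_i}(e_1)$ and has measure at most $Ct_i\rho_i^{n-1}$. Hence the series converges in every $L^s$ with $s<\infty$. It also converges in $W^{1,1}$, since $M_i\|\nabla\psi_i\|_{L^1(\mathbb R^n)}\le Ci\gamma_i$. Moreover,

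$$[M_i\psi_i]_s\le CM_i\rho_i^{(n-1)/s}.$$

The right side is summable for $s=1$ and for $1<s<2-2/n$. Taking for $f_\tau$ a tail of the series proves (H3) with these exponents.

Let $y_i(x)=(1-t_i\phi_i(x))x$ and $\varepsilon_i=t_i\gamma_i$. For large $i$, the map $y_i$ is an odd diffeomorphism that sends $B_1$ into $B_1$. Since $\nabla y_i\to I$ uniformly,

$$\mathcal W(y_i)\le C\|\nabla y_i-I\|_2^2\le C\varepsilon_i^2.$$

The image $y_i(B_1)$ misses $D_i$. Indeed, $y_i(x)\in D_i$ would force $x\in B_{2\rho_i}(e_1)$, and then $|y_i(x)|<1-t_i$. Therefore

$$\Pi(y_i)-P_0\le-M_i|D_i|\le-cM_it_i\rho_i^{n-1}=-c\,i\,\varepsilon_i.$$

It follows that $\varepsilon_i^{-2}\mathcal E_{\varepsilon_i}(y_i)\le C-c\,i\to-\infty$. ∎

**Remark.** Analyticity is used only in Step 4 of Section 6, and we do not claim that (H5) is optimal. Without it, Theorem 1 still describes the limit energies.

## References

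[1] V. Agostiniani, G. Dal Maso, A. DeSimone, *Linear elasticity obtained from finite elasticity by Γ-convergence under weak coerciveness conditions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012), 715–735.

[2] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[3] J. M. Ball, *Discontinuous equilibrium solutions and cavitation in nonlinear elasticity*, Philos. Trans. Roy. Soc. London A 306 (1982), 557–611.

[4] M. Berggren, *Shape calculus for fitted and unfitted discretizations: domain transformations vs. boundary-face dilations*, arXiv:2210.10411. (Related work on one-sided shape derivatives for piecewise smooth integrands.)

[5] S. Conti, G. Dolzmann, S. Müller, *Korn's second inequality and geometric rigidity with mixed growth conditions*, Calc. Var. Partial Differential Equations 50 (2014), 437–454.

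[6] G. Dal Maso, M. Negri, D. Percivale, *Linearized elasticity as Γ-limit of finite elasticity*, Set-Valued Anal. 10 (2002), 165–183.

[7] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002), 1461–1506.

[8] T. H. Giang, F. Riva, *Von Kármán theories for thin elastic shells subject to pressure*, arXiv:2610.06048.

[9] S. Hofmann, M. Mitrea, M. Taylor, *Geometric and transformational properties of Lipschitz domains, Semmes–Kenig–Toro domains, and other classes of finite perimeter domains*, J. Geom. Anal. 17 (2007), 593–647.

[10] M. Kružík, E. Mainini, *Linearization of finite elasticity with surface tension*, arXiv:2312.08783.

[11] M. Kružík, F. Riva, *The effects of pressure loads in the dimension reduction of elasticity models*, J. Nonlinear Sci. (2026); arXiv:2504.15864.

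[12] C. Maor, M. G. Mora, *Reference configurations versus optimal rotations: a derivation of linear elasticity from finite elasticity for all traction forces*, J. Nonlinear Sci. 31 (2021).

[13] M. G. Mora, F. Riva, *Pressure live loads and the variational derivation of linear elasticity*, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1929–1964; arXiv:2203.04078.
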